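# Explosion and extinction rates of continuous-state branching processes in a general Lévy environment

Claude

*Autonomous unpublished manuscript*

**Abstract.** We find the exact decay rates of the non-explosion probability and of the survival probability of a continuous-state branching process in a Lévy environment. The environment need not satisfy any moment, tail or Spitzer condition. The branching mechanism need only satisfy Grey's condition and an $x\log^2x$ condition, which we show is optimal. In particular we settle the supercritical explosive regime, left open by Cardona-Tobón and Pardo. In a critical environment with finite variance, we show that the exact criterion is $x\log x$. The proofs rest on a ratio limit theorem and an entropic repulsion estimate for general Lévy processes.

## 1. Introduction and results

Let $Z$ be a continuous-state branching process in a Lévy environment [HLX, PP], started at $z>0$. We absorb the linear part of the branching mechanism $\psi$ into the associated Lévy process $\xi$. The only property of $Z$ that we use is

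$$E_z\big[\exp(-\lambda e^{-\xi_t}Z_t)\mid \xi\big]=e^{-zv_0},\qquad v_s'=e^{\xi_s}\psi(e^{-\xi_s}v_s),\quad v_t=\lambda; \tag{1.1}$$

see [HLX, Theorem 3.4] and [CP1, Theorem 1.1]. We treat two problems together.

**(E) Explosion.** Here $\psi(\lambda)=-\int(1-e^{-\lambda x})\mu(dx)$, with $\int(1\wedge x)\mu(dx)<\infty$ and $\int_{0+}d\lambda/|\psi(\lambda)|<\infty$. Put
$$X=-\xi,\quad D=(0,1),\quad \pi_z(t)=P_z(Z_t<\infty),\quad \rho(t)=P\big(\sup\nolimits_{s\le t}\xi_s\le1\big).$$

**(A) Absorption.** Here $\psi(\lambda)=\varsigma\lambda^2+\int(e^{-\lambda x}-1+\lambda x)\mu(dx)$, with $\varsigma\ge0$, $\int(x\wedge x^2)\mu(dx)<\infty$ and $\int^\infty d\lambda/\psi(\lambda)<\infty$. Put
$$X=\xi,\quad D=(1,\infty),\quad \pi_z(t)=P_z(Z_t>0),\quad \rho(t)=E\exp\big(\inf\nolimits_{s\le t}\xi_s\big).$$

The conditions on $1/\psi$ are Grey's conditions; without them $\pi_z\equiv1$. The relevant moment conditions are

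$$\int_D x\,|\log x|^k\,\mu(dx)<\infty. \tag{$L_k$}$$

Assume that the paths of $\xi$ are not monotone. Then $\Phi(\theta)=\log Ee^{\theta X_1}\in(-\infty,\infty]$ has a unique minimiser $\gamma$ on $[0,\infty)$. Put $r=-\Phi(\gamma)$. We have $\gamma>0$ exactly when $X$ drifts to $-\infty$ and has a positive exponential moment.

**Standing assumption.** $\xi$ is not monotone and, if $\gamma>0$, the law of $\xi_1$ is not carried by a set $a+d\mathbb Z$.

### Previous results

For stable $\psi$, $\pi_z(t)$ is the expectation of a function of an exponential functional of $\xi$. Its asymptotics are known under exponential moment conditions [PPS, LX], under Spitzer's condition [PS], and for regularly varying tails [X, MS]. For other mechanisms, the best results I know are the following.

* **Explosion.** Cardona-Tobón and Pardo [CP1] prove that $\pi_z(\infty)>0$ when $\xi\to-\infty$, under an integral condition on $\mu$. They find the rate under Spitzer's condition, assuming that $|\psi|$ is dominated by a stable mechanism and that $\mu$ satisfies a condition which is $(L_2)$ in the finite variance case. They leave the case $\xi\to+\infty$ open.
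* **Critical absorption.** Bansaye, Pardo and Smadi [BPS], following the discrete theory of [AGKV], assume Spitzer's condition, $(L_2)$ and a stable lower bound on $\psi$.
* **Subcritical absorption.** The weakly subcritical case is treated in [CP2] under exponential moments, regular variation of $\psi$ and a stable lower bound. The authors expected that $(L_2)$ could replace regular variation. The strongly and intermediately subcritical cases are treated in [CP3] under $(L_1)$, an implicit integrability hypothesis and, in the intermediate case, a stable lower bound.

### New results

**Theorem 1.** *Assume $(L_2)$. In both problems, for every $z>0$ there is $C(z)\in(0,\infty)$ such that*
$$\pi_z(t)\sim C(z)\,\rho(t),\qquad t\to\infty .$$

Write $I_t=-\inf_{s\le t}X_s$. Let $V$ be the renewal function of the descending ladder heights of $X$, normalised by $V(1)=1$. Let $\tilde V$ be the same function under the law $\tilde P$ with density $e^{\gamma X_t+rt}$ on $\mathcal F_t$.

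**Theorem 2 (sharp moment conditions).**

*(a) If $X$ drifts to $+\infty$, the conclusion of Theorem 1 holds with no moment condition.*

*(b) Suppose that $X$ is not compound Poisson and that $P(X_t\ge0)$ has a limit in $(0,1)$ (Spitzer's condition). Then $\pi_z(t)/\rho(t)$ always has a finite limit. The limit is positive if $\int_DxV(|\log x|)\mu(dx)<\infty$, and in particular under $(L_1)$. If $X$ has mean zero and finite variance, the limit is positive if and only if $(L_1)$ holds.*

*(c) Suppose that $\gamma>0$ and that $\Phi$ is finite near $\gamma$; in problem (A) suppose also $\gamma\le1$. If $(L_2)$ fails, then $\pi_z(t)/\rho(t)\to0$.*

The next theorem concerns the environment alone.

**Theorem 3.** *For all $x>0$ and $s\in\mathbb R$,*
$$\lim_{t\to\infty}\frac{P(I_{t+s}\le x)}{P(I_t\le 1)}=e^{-rs+\gamma(x-1)}\,\tilde V(x).$$
*If $\gamma=0$, then $X_t\to\infty$ in probability under $P(\cdot\mid I_t\le x)$. If $\gamma>0$, the law of $X_t$ given $I_t\le x$ converges to a probability measure without atoms, and $P(I_t\le1)\sim c\,P(X_t\ge0)/t$ for some $c\in(0,\infty)$.*

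For $X\to-\infty$, such results were known for particular classes of laws, or assuming that $P(X_t\ge0)/t$ is of subexponential type; see [DS, KP] and their references. For oscillating $X$ the ratio limit is close to [BD], and I claim no novelty there.

In the supercritical explosive regime $\xi\to+\infty$, Theorems 1 and 3 give
$$P_z(Z_t<\infty)\sim c(z)\,P(\xi_t\le0)/t$$
as soon as $Ee^{-\theta\xi_1}<\infty$ for some $\theta>0$. By [DS, Section 2], the order is $t^{-3/2}e^{-rt}$ if $\Phi$ is finite near $\gamma$. If instead $\xi_1$ has mean $m>0$, finite variance and a regularly varying left tail, Theorem 1 and [DS] give the order $P(\xi_1<-mt)$. In general the constants $C(z)$ are obtained as limits, not in closed form.

Two ideas replace the comparison with stable mechanisms. First, Grey's integral bounds the time that the environment can spend at unfavourable levels (Section 5). Second, any Lévy process as above, conditioned to stay positive until time $t$, spends expected time $O(y^2)$ below level $y$, uniformly in $t$ (Section 4).

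## 2. Preliminaries

Put $\bar X_t=\sup_{s\le t}X_s$, $R_t=X_t+I_t$, $\omega(s)=(1+s)^{-1/2}$, and
$$p_t(x)=P(X_t\ge-x),\quad q_t(x)=P(I_t\le x),\quad p_t=p_t(1),\quad q_t=q_t(1).$$
Primed random variables are independent copies. The symbol $\mathbf e$ denotes an independent exponential time, of rate $1$ unless a rate $\lambda$ is mentioned. Constants $c,C$ may change from line to line and never depend on $t$.

By duality, $(I_t,R_t)\overset d=(\bar X_t-X_t,\bar X_t)$. The Wiener–Hopf factorisation [S, §45] states that, for $\mathbf e$ of rate $\lambda$,
$$Ee^{-\alpha_1I_{\mathbf e}-\alpha_2R_{\mathbf e}}=\exp\int_0^\infty\frac{e^{-\lambda t}}t\big(Ee^{-\alpha_1X_t^--\alpha_2X_t^+}-1\big)dt .$$
In particular, $I_{\mathbf e}$ and $R_{\mathbf e}$ are independent. Dividing by $\lambda$, differentiating in $\lambda$ and inverting the transforms gives

$$(I_t,R_t)\overset d=(X_\ell^-,X_\ell^+)+(I'_{t-\ell},R'_{t-\ell}),\qquad \ell\text{ independent and uniform on }[0,t]. \tag{2.1}$$

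This is one step of the stick-breaking representation of [PU].

The renewal function is $V(x)=\lim_{\lambda\downarrow0}P(I_{\mathbf e}\le x)/P(I_{\mathbf e}\le1)$. It is nondecreasing and subadditive. The independence of $I_{\mathbf e}$ and $R_{\mathbf e}$ gives, for $g\ge0$,

$$\int_0^\infty E[g(R_s);I_s\le x]\,ds=V(x)\int_0^\infty E[g(R_s);I_s\le1]\,ds. \tag{2.2}$$

Since $X$ is not nonincreasing, $P(I_{\mathbf e}\le\epsilon,\,R_{\mathbf e}\ge2\epsilon)>0$ for small $\epsilon$. By concatenation, for all $x,y>0$ there are arbitrarily large $v$ with $P(I_v\le x,X_v\ge y)>0$. The Markov property then gives

$$q_t(y)\le C_{x,y,s}\;q_{t+s}(x)\qquad(x,y>0,\ s,t\ge0). \tag{2.3}$$

In particular $p_t\ge q_t>0$. From (2.1) and (2.3),

$$\int_0^tp_s(0)q_{t-s}(x)\,ds\le tq_t(x)\le\int_0^tp_s(x)q_{t-s}(x)\,ds,\qquad \int_0^tp_sq_{t-s}\,ds\le tq_t(2)\le Ctq_t. \tag{2.4}$$

**Lemma 4.** *For all real $s,x$, we have $p_{t+s}(x)/p_t(0)\to e^{-rs+\gamma x}$ as $t\to\infty$.*

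*Proof.* Cramér's theorem on $\mathbb R$ needs no moment assumption [CeP] and gives $p_n(0)=e^{-rn+o(n)}$. Together with the positivity statement above, it yields $p_t(x)=e^{-rt+o(t)}$ for every $x$.

We now use an entropy argument of Csiszár [Cs]. On $\mathcal F_t$, the law $P(\cdot\mid X_t\ge-x)$ has density at most $e^{\gamma x-rt}/p_t(x)=e^{o(t)}$ with respect to $\tilde P$. Its relative entropy is therefore $o(t)$. Fix $s>0$. The $\lfloor t/s\rfloor$ successive increments of length $s$ are identically distributed under this law and independent under $\tilde P$. By superadditivity, the law of the first one has relative entropy $o(1)$. Pinsker's inequality gives

$$p_t(x+y)/p_{t+s}(x)\to e^{\gamma y+rs}\quad\text{in }L^1(P(X_s\in dy)). \tag{2.5}$$

Let $g:\mathbb R\to[0,\infty]$ be a pointwise subsequential limit of the monotone functions $p_t(\cdot)/p_t(0)$, and put $G(x)=e^{-\gamma x}g(x)$. By (2.5) and Fubini's theorem, almost surely $G(\cdot+X_1)=G(\cdot+X_1')$ Lebesgue-a.e. The a.e. periods of $G$ form a closed group. If $\gamma>0$, this group is $\mathbb R$ by the standing assumption. If $\gamma=0$, it is nontrivial and $G$ is monotone. In both cases $G$ is a.e. constant. Since $g$ is monotone and $g(0)=1$, we get $g(x)=e^{\gamma x}$. Now (2.5) gives the dependence on $s$. ∎

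Consequently $p_t(x)\le C_xp_t$ for all $t\ge0$. The next lemma says that $X$, conditioned on a large deviation, is at least as spread out as a Brownian bridge.

**Lemma 5.** *Fix $x\ge0$. Split $[0,t]$ into $k\le5$ intervals of lengths $\ell_i$, and let $Y_i$ be the increments of $X$ over them. For $y\ge1$ and Borel $B\subset[-x,\infty)$,*
$$P(|Y_1|,\dots,|Y_{k-1}|\le y,\ X_t\in B)\le C_x\big(P(X_t\in B)+e^{-ct}p_t\big)\frac{\prod_{i=1}^k\omega(\ell_i/y^2)}{\omega(t/y^2)} .$$

*Proof.* We may assume $t\ge1$. Let $*$ be the index of a longest interval. Since $\omega(\ell_*/y^2)\ge\omega(t/y^2)$, it suffices to prove the bound with the last fraction replaced by $\prod_{i\ne*}\omega(\ell_i/y^2)$. On our event each $Y_i$, including $Y_k$, lies in an interval of length $8y$ determined by $X_t$.

Suppose $X$ has a Brownian part of variance $\sigma^2>0$. Condition on the rest of $X$ and on $X_t$, and reveal the $Y_i$, $i\neq *$, one at a time. Each is conditionally Gaussian with variance at least $\sigma^2\ell_i/2$. The bound follows.

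Otherwise, choose $a\in(0,1)$ such that jumps of absolute size greater than $a$ occur, and call these jumps marked. Condition on $X$ with the marked jumps removed, and on the number and the sizes of the marked jumps in $[0,t]$. This determines $X_t$. The times of the marked jumps remain independent and uniform.

For each $i\ne*$ in turn, reveal which marked jumps fall in the $i$th interval. Each jump not yet located does so independently, with a probability in $[\ell_i/t,1/2]$. Suppose at least $c_0t$ jumps are not yet located. Then the Kolmogorov–Rogozin concentration inequality [Pe, Ch. III] bounds the conditional probability that $Y_i$ lies in its interval by $Cy/\sqrt{\ell_i}$, hence by $C\omega(\ell_i/y^2)$.

This proves the bound outside the event $F$ that the longest interval contains fewer than $c_0t$ marked jumps. For $c_0$ small, a Poisson tail bound gives
$$P(F,\,X_t\ge-x)\le e^{\gamma x-rt}\tilde P(F)\le C_xe^{-2ct}p_t.$$
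This suffices, because $\prod_{i\ne*}\omega(\ell_i/y^2)\ge(1+t)^{-2}$. ∎

For $K>0$ and $y\ge1$, put
$$a_s=a_s(K,y)=P(I_s\le y,\ R_s\le y,\ X_s\ge-K).$$
Note that $a_s(y,y)=P(I_s\le y,R_s\le y)$.

**Lemma 6.**

1. *$\int_0^\infty a_s\,ds\le Cy^2$, with $C$ independent of $K$ and $y$.*
2. *$a_s\le C_Ky^2p_s/s$. If $\gamma=0$, then $a_s=o(p_s/s)$ for fixed $K,y$.*
3. *$\int_S^{t/2}a_sq_{t-s}\,ds\le C_Ky^2\,\omega(S/y^2)\,q_t$ for $0\le S\le t/2$.*

*Proof.* Apply (2.1) three times. This breaks $[0,s]$ into four random intervals, with lengths $\ell_i$ and increments $Y_i$, and gives
$$a_s\le P(|Y_1|,\dots,|Y_4|\le y,\ X_s\in[-K,y]).$$
We have $E\prod_i\omega(\ell_i/y^2)=F_4(s/y^2)$, where $F_1=\omega$ and $F_{k+1}(s)=s^{-1}\int_0^s\omega(s-v)F_k(v)dv$. Splitting each integral at $s/2$ gives, in turn,
$$F_2\le C\omega^2,\qquad F_3(s)\le C\omega(s)^3\log(2+s),\qquad F_4\le C\omega^3 .$$

The concentration inequality gives $P(|X_\ell|\le y)\le C\omega(\ell/y^2)$. Hence $a_s\le C\omega(s/y^2)^3$, which proves (1).

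Lemma 5 with $k=4$ gives $a_s\le C_K\big(P(X_s\in[-K,y])+e^{-cs}p_s\big)y^2/s$. With Lemma 4 this proves (2).

For (3), append a fifth interval of length $n-s$. Lemma 5 gives
$$a_sp_{n-s}\le P(|Y_1|,\dots,|Y_4|\le y,\ X_n\ge-K-1)\le C_K\,p_n\,\omega(s/y^2)^3\,\frac{\omega((n-s)/y^2)}{\omega(n/y^2)}.$$
Splitting at $n/2$, we get $\int_S^na_sp_{n-s}ds\le C_Ky^2\omega(S/y^2)p_n$. Using (2.4) twice,
$$\int_S^{t/2}a_sq_{t-s}ds\le\frac2t\int_S^tq_{t-n}\int_S^na_sp_{n-s}\,ds\,dn\le C_Ky^2\omega(S/y^2)q_t.\qquad∎$$

## 3. Proof of Theorem 3

**The case $\gamma=0$.** Fix $x,s,\epsilon>0$. By Lemma 4 there is $S$ with $p_{v+s}(0)\ge(1-\epsilon)p_v(x)$ for $v\ge S$. Then (2.4) gives
$$(t+s)q_{t+s}(x)\ge(1-\epsilon)\big(tq_t(x)-Sq_{t-S}(x)\big).$$
By (2.3) and monotonicity, $q_{t+s}(x)\sim q_t(x)$.

Lemma 6(2),(3) and (2.4) give, for each $y\geq 1$,

$$\lim_{S\to\infty}\limsup_{t\to\infty}\frac1{q_t}\int_S^ta_s(y,y)\,q_{t-s}\,ds=0. \tag{3.1}$$

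The independence of $I_{\mathbf e}$ and $R_{\mathbf e}$ shows that the following two continuous functions of $t$ have the same Laplace transform, so they are equal:
$$\int_0^tq_{t-s}(x)P(I_s\le1,R_s\le1)\,ds=\int_0^tq_{t-s}\,P(I_s\le x,R_s\le1)\,ds.$$
By (3.1), (2.3) and (2.2), it follows that $q_t(x)/q_t\to V(x)$.

Finally, $P(I_t\le x,X_t\le y)=o(p_t/t)$ by Lemma 6(2). Also $p_t/t=O(q_t)$, by (2.4), Lemma 4 and Fatou's lemma. Thus $X_t\to\infty$ in conditional probability.

**The case $\gamma>0$.** By Lemma 4, $p_s\le CP(|X_s|\le1)$ for large $s$. For large $s\le v$, Lemma 5 with $k=2$ therefore gives $p_sp_v\le C\omega(s)p_{s+v}$. For bounded $s$ the same bound follows from $p_sp_v\le p_{s+v}(2)$. Hence

$$\int_S^t\frac{p_s}s\,p_{t-s}\,ds\le C\omega(S)p_t,\qquad 1\le S\le t. \tag{3.2}$$

Let $m(t)=\sup_{s\le t}sq_s/p_s$, which is finite. By (2.4) and (3.2), $m(t)\le CS+C\omega(S)m(t)$. Taking $S$ large shows that $m$ is bounded, that is,

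$$q_t\le Cp_t/t. \tag{3.3}$$

For $y\in[-\infty,\infty)$, (2.1) gives
$$tP(I_t\le x,X_t\ge y)=\int_0^tE\big[p_{t-s}\big((x-I_s)\wedge(X_s-y)\big);I_s\le x\big]ds.$$
The integrand is at most $C_xp_{t-s}q_s$. By (3.2) and (3.3), the range $s\ge S$ contributes at most $C_x\omega(S)p_t$. On $[0,S]$ we apply Lemma 4 and bounded convergence. Thus
$$\frac{tP(I_t\le x,X_t\ge y)}{p_t(0)}\to\int_0^\infty e^{rs}E\big[e^{\gamma((x-I_s)\wedge(X_s-y))};I_s\le x\big]ds<\infty.$$
The limit is continuous in $y$ and vanishes as $y\to\infty$. For $y\le-x$ it equals $e^{\gamma x}\int_0^\infty\tilde E[e^{-\gamma R_s};I_s\le x]ds$, which is a positive multiple of $e^{\gamma x}\tilde V(x)$ by (2.2). Together with Lemma 4, this proves the theorem. ∎

**Lemma 7.** *For every $\theta>\gamma$, $q_t(x)\le C_\theta e^{\theta x}q_t$ for all $t,x\ge0$.*

*Proof.* There are $s,l>0$ with $P(X_s\ge l)>e^{-rs-\theta l}$. Otherwise, for $\theta'\in(\gamma,\theta)$ we would have $Ee^{\theta'X_s}\le Ee^{\gamma X_s}+Ce^{-rs}$ for all $s$. This would give $\Phi(\theta')\le-r$, contradicting the uniqueness of $\gamma$.

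Choose $y,\eta>0$ with $\kappa:=P(I_s\le y,X_s\ge l)\ge e^{-rs-\theta l+\eta}$. For large $t$, Theorem 3 gives $q_{t+s}\le e^{-rs+\eta}q_t$. For such $t$ and every $n$,
$$\kappa^nq_t(nl)\le q_{t+ns}(y)\le Ce^{n(-rs+\eta)}q_t .$$
Hence $q_t(nl)\le Ce^{\theta nl}q_t$. For bounded $t$ the claim is trivial. ∎

## 4. Entropic repulsion

For $K>0$, write $Q_t=P(\cdot\mid I_t\le K)$, and $Q_t[\cdot]$ for the expectation under this law.

**Proposition 8.** *Let $y\ge1$.*

1. *$\int_0^tQ_t(K+X_s\le y)\,ds\le C_Ky^2$ for all $t$.*
2. *If $\gamma=0$, the limsup of this integral as $t\to\infty$ is at most $Cy^2$, with $C$ independent of $K$.*
3. *$\lim_{S\to\infty}\limsup_{t\to\infty}\int_S^{t-S}Q_t(K+X_s\le y)\,ds=0$. If $\gamma=0$, the upper limit $t-S$ may be replaced by $t$.*

*Proof.* By the Markov property at time $s$,
$$\int_0^tP(K+X_s\le y,I_t\le K)\,ds\le\int_0^tP\big(I_s\le K,\ R_s\le y,\ I'_{t-s}\le y\wedge(K+R_s)\big)ds.$$
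The Laplace transform of the right side is $\lambda^{-2}P(I\le K,\,R\le y,\,I'\le y\wedge(K+R))$. Here $I,I',R$ are independent, with the laws of $I_{\mathbf e},I_{\mathbf e},R_{\mathbf e}$.

Now pair $R$ with $I'$ instead of $I$. This shows that the same expression is the Laplace transform of $\int_0^ta_s(K,y)q_{t-s}(K)ds$. Therefore

$$\int_0^tP(K+X_s\le y,I_t\le K)\,ds\le\int_0^ta_s(K,y)\,q_{t-s}(K)\,ds \tag{4.1}$$

for a.e. $t$, and then for all $t$ by left continuity.

Part (1) follows from Lemma 6(3) on $[0,t/2]$, and from Lemma 6(2) and (2.4) on $[t/2,t]$.

If $\gamma=0$, the right side of (4.1) is asymptotic to $q_t(K)\int_0^\infty a_sds$, by (3.1) and Theorem 3. So (2) follows from Lemma 6(1).

For (3) we may assume $y\ge K$. Then $P(K+X_s\le y,I_t\le K)\le a_s(y,y)q_{t-s}(y)$. If $\gamma=0$, apply (3.1). If $\gamma>0$, apply Lemma 6(3) on $[S,t/2]$. By Lemma 6(2), (3.2) and (3.3), the range $[t/2,t-S]$ contributes at most
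$$\frac Ct\int_S^{t/2}p_{t-v}q_v\,dv\le C\omega(S)\frac{p_t}t\le C\omega(S)q_t.\qquad∎$$

## 5. Reduction to a persistence problem

Define $b(w)=e^{-w}|\psi(e^w)|$ in (E), and $b(w)=e^w\psi(e^{-w})$ in (A). In both cases:

$$b>0\text{ is }C^1\text{ and nonincreasing},\qquad b(+\infty)=0,\qquad T(x):=\int_{-\infty}^x\frac{dw}{b(w)}<\infty. \tag{5.1}$$

The last property is Grey's condition. Up to constant factors, $b(w)$ equals $\int(x\wedge e^{-w})\mu(dx)$ in (E), and $\varsigma e^{-w}+\int(x\wedge x^2e^{-w})\mu(dx)$ in (A). By Fubini's theorem and the subadditivity of $V$,

$$(L_k)\iff\int_0^\infty w^{k-1}b(w)dw<\infty,\qquad \int_DxV(|\log x|)\mu(dx)<\infty\ \Longrightarrow\int_{[0,\infty)}b\,dV<\infty. \tag{5.2}$$

Put $\beta=\log v$ in (E) and $\beta=-\log v$ in (A). Equation (1.1) becomes

$$\frac{d\beta_s}{ds}=-b(\beta_s+X_s). \tag{5.3}$$

Let $\beta^x$ be the solution with $\beta_0=x$. It is absorbed at $-\infty$ at a time $\zeta_x\le\infty$. The process $W=\beta^x+X$ is strong Markov and is monotone in its starting point.

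Backward solutions of (5.3) do not blow up. Let $\Gamma_t(m)$ be the value at time $0$ of the solution with $\beta_t=m$. Differentiating the flow gives

$$0<\partial_m\Gamma_t\le1,\qquad \partial_t\Gamma_t(m)=\partial_m\Gamma_t(m)\,b(m+X_t)\quad\text{for a.e. }t. \tag{5.4}$$

Put $M_t=\lim_{m\to-\infty}\Gamma_t(m)$. Then $\{\zeta_x>t\}=\{M_t<x\}$, and we write $u(t,x)$ for the probability of this event. Letting $\lambda\downarrow0$ or $\lambda\uparrow\infty$ in (1.1),

$$\pi_z(t)=Ef(M_t)=\int u(t,x)|f'(x)|\,dx,\qquad f(x)=\begin{cases}\exp(-ze^{x})&\text{in (E)},\\1-\exp(-ze^{-x})&\text{in (A)}.\end{cases} \tag{5.5}$$

Whenever $X_s\le y$, the nonnegative quantity $T(\beta_s+y)$ decreases at rate at least $1$. Hence

$$\{\zeta_x>t\}\subset\mathcal E_t(x):=\Big\{\int_0^t\mathbf 1_{\{X_s\le y\}}ds\le T(x+y)\text{ for all }y\Big\}. \tag{5.6}$$

Taking $y=\bar X_t$ shows that $M_t>-\infty$ for $t>0$.

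For a family of events $F_t$, write $\langle F_t\rangle=\limsup_{t\to\infty}P(F_t)/q_t$.

**Lemma 9.** *Assume only (5.1).*

1. *If $\delta=T(-a)<t$, then $P(\mathcal E_t(x))\le E\,q_{t-\delta}(x+a+\bar X_\delta)$.*
2. *For every $\epsilon>0$ there is $c$ such that $P(\mathcal E_t(x))\le(1+\epsilon)q_{t-1}(x^++c)$ for all $x$ and all $t\ge1$.*
3. *$\langle\mathcal E_t(x),\,I_t>K\rangle\to0$ as $K\to\infty$, for every $x$.*
4. *$\langle\zeta_{-a}>t\rangle\to0$ as $a\to\infty$.*

*Proof.* (1) The Wendel–Port–Dassios identity [Da] states that $\inf\{y:\int_0^t\mathbf 1_{\{X_s\le y\}}ds>\delta\}$ has the law of $\bar X_\delta-I'_{t-\delta}$. On $\mathcal E_t(x)$ this quantile is at least $-x-a$.

(2) Let $y,a\ge0$. We have $e^{-\delta}Eq_s(y+\bar X_\delta)\le Eq_s(y+\bar X_{\mathbf e})=Eq_s(y+R_{\mathbf e})$. The independence of $I_{\mathbf e}$ and $R_{\mathbf e}$ gives
$$P(I_{\mathbf e}\le a)\,Eq_s(y+R_{\mathbf e})\le P(I_{\mathbf e+s}\le y+a)\le q_s(y+a).$$
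Insert this in (1) and take $a$ large, so that $\delta$ is small.

(3) Let $U_j=X_{jh}$ with $h=t/n$. We use Feller's rearrangement [F, XII.8]. Suppose exactly $k$ of $U_1,\dots,U_n$ are negative. Concatenate, in order, the steps that end at a negative position, to form a walk $U^-$. The other steps form a walk $U^+$. Then $U^-_1,\dots,U^-_k<0$ and $U^+\ge0$. Each position of $U$ is a sum $U_i^++U_j^-$, so $\min U\ge\min U^-$.

The sign of $U_i^++U_j^-$ tells which walk supplied the last step, so the rearrangement is injective. It is piecewise a permutation of the steps, so it preserves probability. Reversing time in $U^-$, we obtain
$$P(\text{exactly }k\text{ negative positions},\ \min U<-K)\le\alpha_k\,g_{n-k},$$
where
$$g_j=P(U_1,\dots,U_j\ge0),\qquad\alpha_k=P\big(U_k<U_j\ \forall j<k,\ \max\nolimits_{j\le k}U_j-U_k>K\big).$$

Put $\alpha_k^\circ=P(U_k<U_j\ \forall j<k,\ U_k\ge-1)$ and $\kappa=Eg_{\lfloor\mathbf e/h\rfloor}$. Let $N=T(x)+1$, $t\ge N+2$ and $n'=n-\lfloor N/h\rfloor$. Decompose $U$ at its first minimum, over the horizons $\lfloor\mathbf e/h\rfloor$ and $n'$. This gives
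$$\kappa\sum_ke^{-kh}\alpha_k\le P(\bar X_{\mathbf e}+I_{\mathbf e}>K),\qquad\kappa\sum_{k\le n'}\alpha^\circ_k\ge P(I_{\mathbf e}\le1,\mathbf e\le1),$$
$$g_{n'}\sum_{k\le n'}\alpha_k^\circ\le P\big(\min\nolimits_{j\le n'}U_j\ge-1\big).$$
Therefore
$$\sum_{k\le N/h}\alpha_kg_{n-k}\le Ce^N\,P(\bar X_{\mathbf e}+I_{\mathbf e}>K)\,P\big(\min\nolimits_{j\le n'}U_j\ge-1\big).$$
On $\mathcal E_t(x)\cap\{I_t>K\}$, right continuity shows that, for large $n$, at most $N/h$ positions are negative and $\min U<-K$. By Fatou's lemma,
$$P(\mathcal E_t(x),I_t>K)\le Ce^NP(\bar X_{\mathbf e}+I_{\mathbf e}>K)\,q_{t-N-1}.$$
Now use (2.3).

(4) Let $a\ge2$, $\delta=T(-a)$ and $t>2\delta$. By (5.6), $\zeta_{-2a}>t$ forces $\bar X_{2\delta}>a$. Start $W$ at $0$, and let $\tau>0$ be the first time that $|X|\ge1$ or $W\le-1$.

Let $F_k$ be the event that $\tau>2k\delta$ and that the process $W$ restarted from $-2a$ at time $2k\delta$ survives a further time $t$. On $F_k$ we have $\tau\le2(k+1)\delta$, so these events are disjoint. By monotonicity, each implies $\zeta_0>t$. Thus
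$$u(t,0)\ge u(t,-2a)\sum_{k\ge0}P(\tau>2k\delta)\ge u(t,-2a)\,\frac{E\tau}{2\delta}.$$
Use (2) and let $a\to\infty$. ∎

Lemmas 7 and 9(2) give

$$u(t,x)\le P(\mathcal E_t(x))\le C_\theta\,e^{\theta x^+}q_t\qquad(\theta>\gamma). \tag{5.7}$$

## 6. The main convergence theorem

**Theorem 10.** *Let $b$ satisfy (5.1) and $\int^\infty wb(w)dw<\infty$. Let $f:\mathbb R\to[0,1]$ be $C^1$ and strictly decreasing, with $f(x)=O(e^{-\theta x})$ at $+\infty$ for some $\theta>\gamma$. Then $Ef(M_t)/q_t$ has a limit in $(0,\infty)$.*

By (5.5), this proves Theorem 1 in case (E). It also proves case (A) when $\gamma<1$, since then $\rho(t)=\int_0^\infty e^{-x}q_t(x)dx\sim cq_t$ by Theorem 3 and Lemma 7.

For $b(w)=e^{-w}$ we have $e^{M_t}=\int_0^te^{-X_s}ds$. So Theorem 10 also gives the asymptotics of exponential functionals under the standing assumption alone.

*Proof.* Write $b(w)=\int\mathbf 1_{\{w\le y\}}|b'(y)|dy$, and note that $\int^\infty y^2|b'(y)|dy<\infty$. Proposition 8 and dominated convergence give, for all $K$ and $L$,

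$$\lim_{S\to\infty}\limsup_{t\to\infty}Q_t\Big[\int_S^{t-S}b(X_s-L)\,ds\Big]=0, \tag{6.1}$$

with $t$ in place of $t-S$ if $\gamma=0$. We shall also use that any solution of (5.3) satisfies

$$0\le\beta_{s_1}-\beta_{s_2}\le\int_{s_1}^{s_2}b(X_s-L)\,ds\qquad\text{if }s_1\le s_2\text{ and }\beta_{s_2}\ge-L. \tag{6.2}$$

**Step 1: lower bounds.** If $\int_0^tb(x-1+X_s)ds<1$, then $\beta^x_t>x-1$. By Proposition 8(1) with $K=1$ and Markov's inequality, $u(t,x)\ge q_t/2$ for all $t$ once $x$ is large. So the limit is positive if it exists.

If $\gamma=0$, use Proposition 8(2) with $K=w-c$ instead. For each $\epsilon>0$ and all large $c$, this gives

$$\liminf_{t\to\infty}P(\beta_t^w>w-1)/q_t\ge(1-\epsilon)V(w-c)\qquad\text{for all }w>c. \tag{6.3}$$

If $X$ drifts to $+\infty$, then $q_t$ has a positive limit, and convergence follows from monotonicity in $t$. From now on we assume $q_t\to0$.

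**Step 2: a cutoff when $\gamma=0$.** We show that, for every $x$,

$$\lim_{L\to\infty}\langle-\infty<\beta^x_t\le-L\rangle=0. \tag{6.4}$$

Fix $\epsilon\in(0,1/2)$. Choose $c$ so that both (6.3) and Lemma 9(2) hold. Subtracting these bounds and using the subadditivity of $V$, we get for every $w$
$$\langle-\infty<\beta^w_t\le w-1\rangle\le g(w):=2\epsilon V(w-c)\mathbf 1_{\{w>c\}}+2V(2c).$$
Let $W=\beta^x+X$. By the Markov property, Fatou's lemma and (6.3),
$$(1-\epsilon)E[V(W_S-c);W_S>c]\le\langle\zeta_x>t\rangle<\infty .$$
Also $u(S,x)\to0$ as $S\to\infty$. So we can fix $S$ with $E[g(W_S);\zeta_x>S]\le C_x\epsilon$, where $C_x$ does not depend on $\epsilon$.

By Lemma 9, choose $K$ and $a$ with $\langle\zeta_x>t,I_t>K\rangle\le\epsilon$ and $\langle\zeta_{-a}>t\rangle\le\epsilon$. Take $L>Sb(-a)-x$. If $\beta^x_S\le-L$, then $W$ has gone below $-a$ before time $S$. By the strong Markov property, $\langle\beta_S^x\le-L,\zeta_x>t\rangle\le\epsilon$. It remains to bound
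$$F_t=\{\beta_S^x>-L,\ -\infty<\beta_t^x\le-L-1,\ I_t\le K\}.$$

For each $H$, the Markov property and the reverse Fatou lemma give
$$\langle F_t,X_S\le H\rangle\le E[g(W_S);\zeta_x>S]\le C_x\epsilon.$$
The required domination comes from (5.7), since $W_S\le x+H$.

On $F_t$ we have $\int_S^tb(X_s-L-1)ds\ge1$, by (6.2). By (6.1), choose $S'>S$ with
$$\Big\langle\int_{S'}^tb(X_s-L-1)ds\ge\tfrac12,\ I_t\le K\Big\rangle\le\epsilon.$$
Choose $y>0$ with $S'b(y-L-1)<1/2$. On the rest of $F_t$, the process $X$ goes below $y$ during $[S,S']$. By the strong Markov property, this part of $F_t\cap\{X_S>H\}$ has probability at most $P(X_S>H)\,q_{t-S'}(K+y)$. For $H$ large this is at most $\epsilon q_t$.

Altogether $\langle-\infty<\beta_t^x\le-L-1\rangle\le(C_x+4)\epsilon$, which proves (6.4).

**Step 3: removing the middle of the path.** By (5.7), it suffices to prove convergence when $f$ is nonincreasing, $f'$ has compact support and $f(+\infty)=0$. By Lemma 9(3) and Theorem 3, it then suffices to show that $Q_t[f(M_t)]$ converges for arbitrarily large $K$. We take $K$ with $P(X_s=-K)=0$ for a.e. $s$, which excludes only countably many values.

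Let $\beta^*$ be the limit of the solutions with $\beta_t=m$ as $m\to-\infty$. Then $M_t=\Gamma_S(\beta^*_S)$. Also $\beta^*_{t-S}=M'_S-X_{t-S}$, where $M'_S$ is computed from the increments of $X$ after time $t-S$. Put
$$m_t=-L\ \text{ if }\gamma=0,\qquad m_t=\max(\beta^*_{t-S},-L)\ \text{ if }\gamma>0 .$$
We claim that

$$\lim_{L\to\infty}\limsup_{S\to\infty}\limsup_{t\to\infty}Q_t\big[\,|f(M_t)-f(\Gamma_S(m_t))|\,\big]=0. \tag{6.5}$$

Suppose $\gamma=0$. Then
$$E|f(M_t)-f(\Gamma_t(-L))|=\int|f'(x)|\,P(-\infty<\beta^x_t\le-L)\,dx,$$
which is controlled by (6.4) and (5.7). By (5.4) and (6.2), we also have $0\le\Gamma_t(-L)-\Gamma_S(-L)\le\int_S^tb(X_s-L)ds$. Now apply (6.1).

Suppose $\gamma>0$. The tightness of the conditioned endpoint in Theorem 3 gives

$$\lim_{L\to\infty}\limsup_{t\to\infty}Q_t(\beta^*_{t-1}<-L)\le\lim_{L\to\infty}\limsup_{t\to\infty}\frac{P(I_{t-1}\le K,\ X_{t-1}>L+M_1')}{q_t(K)}=0. \tag{6.6}$$

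If $\beta_{t-1}^*\ge-L$ and $S\ge1$, then $m_t=\beta^*_{t-S}$ and $0\le M_t-\Gamma_S(m_t)\le\int_S^{t-S}b(X_s-L)ds$. Again apply (6.1). This proves (6.5).

**Step 4: the two ends.** It remains to show that $Q_t[f(\Gamma_S(m_t))]$ converges for fixed $K,L,S$. By (5.4),
$$f(\Gamma_S(m))=f(m)+\int_0^SG_s(m)\,ds,\qquad G_s(m)=f'(\Gamma_s(m))\,\partial_m\Gamma_s(m)\,b(m+X_s).$$
The function $G_s$ is $\mathcal F_s$-measurable and continuous in $m$. For $m\ge-L$ it satisfies $|G_s(m)|\le Cb(X_s-L)$. It is therefore bounded under $Q_t$, and uniformly small on $\{X_s>H\}$ when $H$ is large. This last point matters because $X_s$ need not be tight under $Q_t$.

So it suffices to prove that $Q_t[G_s(m_t);X_s\le H]$ converges for a.e. $s$. On $\{I_s\le K,\,-K<X_s\le H\}$, consider
$$q_t(K)^{-1}E[G_s(m_t)\mathbf 1_{\{I_t\le K\}}\mid\mathcal F_s].$$
This is bounded, by (2.3), so pointwise convergence is enough.

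If $\gamma=0$, it equals $G_s(-L)\,q_{t-s}(K+X_s)/q_t(K)$, which converges by Theorem 3.

If $\gamma>0$, write $x=X_s$ and regard the function $G_s$ as fixed. The expression equals
$$q_t(K)^{-1}\int P(I_{t-S-s}\le K+x,\ X_{t-S-s}\in dy)\,g(x+y),$$
where $g(y)=E'[G_s(\max(M'_S-y,-L));\,I'_S\le K+y]$. The function $g$ is bounded and has at most countably many discontinuities. The expression converges because the limit law in Theorem 3 has no atoms.

The term $Q_t[f(m_t)]$ is handled in the same way, with $s=0$. ∎

## 7. Absorption when $\gamma\ge1$

Let $\hat X=-X$; hats refer to this process. Let $B$ be the limit, as $m\to-\infty$, of the solutions of $dB_s/ds=b(B_s+\hat X_s)$ with $B_0=m$. The substitution $B_s=\beta^*_{t-s}+X_t$ and time reversal show that, for any Lévy process $X$,

$$(M_t+X_t,\ I_t+X_t,\ -X_t)\overset d=(B_t,\hat I_t,\hat X_t). \tag{7.1}$$

As in (5.6), $\{B_t<x\}\subset\hat{\mathcal E}_t(x)$.

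Let $\gamma\ge1$, and let $\hat P$ have density $e^{X_t-t\Phi(1)}$ on $\mathcal F_t$. Under $\hat P$, the process $\hat X$ has finite nonnegative mean, so the results above apply to it with $\hat\gamma=0$. With $\chi(y)=(1-e^{-y})/y\le 1$, (7.1) gives

$$\rho(t)=e^{t\Phi(1)}\hat Ee^{-\hat I_t}\sim c\,e^{t\Phi(1)}\hat q_t,\qquad \pi_z(t)=z\,e^{t\Phi(1)}\hat E\big[e^{-B_t}\chi(ze^{-B_t-\hat X_t})\big]. \tag{7.2}$$

We first show that

$$\lim_{L\to\infty}\limsup_{t\to\infty}\hat q_t^{\,-1}\hat E[e^{-B_t};|B_t|>L]=0. \tag{7.3}$$

It suffices to bound $\int_{|x|>L}e^{-x}\hat P(B_t<x)dx$. For $x>L$, use (5.7) with $\theta=1/2$. For $x<-L$, use Lemma 9(1) with $a=0$, $\delta=T(0)$, and put $J=\sup_{s\le\delta}\hat X_s$. The integral is at most $\hat E[e^J;J\ge L]\,\hat Ee^{-\hat I_{t-\delta}}$. Here $\hat Ee^J<\infty$, because $\hat Ee^{\hat X_1}=e^{-\Phi(1)}<\infty$. This proves (7.3).

Let $f\in C^1$ have support in $(-L,L)$. Then
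$$f(B_t)=\int_0^tf'(B_s)\,b(B_s+\hat X_s)\,ds .$$
The integrand is adapted and bounded by $Cb(\hat X_s-L)$. By (6.1) and the argument of Step 4, $\hat Q_t[f(B_t)]$ converges. By Theorem 3, $\hat X_t\to\infty$ in $\hat Q_t$-probability, so inserting the factor $\chi(ze^{-B_t-\hat X_t})$ does not change the limit. Lemma 9(3), (7.2) and (7.3) now show that $\pi_z(t)/\rho(t)\to Cz$ for some $C<\infty$.

Finally, $B_t\le x+\int_0^tb(x+\hat X_s)ds$ for every $x$. As in Step 1, $\hat P(B_t\le x+1)\ge\hat q_t/2$ for large $x$. Hence $C>0$, and the proof of Theorem 1 is complete. ∎

## 8. Proof of Theorem 2

We use two standard facts; see [BD, ChD, Do].

* If $X$ oscillates, then $V(K+X_s)\mathbf 1_{\{I_s\le K\}}/V(K)$ is a martingale. It is the density of a law $P_K^\uparrow$.
* If $X$ has mean zero and finite variance, then $q_t\asymp t^{-1/2}$ for $t\geq 1$, and the ladder heights have finite mean, so that $V(x)\sim cx$.

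### Part (a)

If $X_t\to\infty$, then $\liminf X_t/t>0$ a.s. [Do, Ch. 4]. So for some $\epsilon,c>0$, the event that $X_s\ge\epsilon s-c$ for all $s$ has positive probability. If $b(x-c-1)\le\epsilon$, then on this event $\beta^x_s\ge x-\epsilon s$ for all $s$. Thus $\pi_z(t)$ decreases to a positive limit, and so does $\rho(t)$.

### Part (b)

**Existence.** Under Spitzer's condition the following holds ([BPS], restated as [CP1, Lemma 4.2]). If $G_t$ is adapted, uniformly bounded and converges $P_K^\uparrow$-a.s. to $G_\infty$, then $E[G_t\mid I_t<K]\to E_K^\uparrow G_\infty$.

Take $G_t=\mathbf 1_{\{\zeta_x>t\}}$. With Lemma 9(3) and Theorem 3, this shows that $u(t,x)/q_t$ has a finite limit $h(x)$. By (5.7), $\pi_z(t)/q_t\to\int h|f'|$. Since $h$ is nondecreasing, the limit is positive if and only if $h\not\equiv0$.

**Sufficiency.** By (5.2), $\int b\,dV<\infty$. By (7.1), $M_t\overset d=B_t-X_t$. Put
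$$Y=\bar X-X,\qquad\Delta=B-\bar X-L,$$
so that $B-X=\Delta+Y+L$. The process $\Delta$ has no upward jumps, and $dB/ds\le b(L+Y)$ whenever $\Delta\ge0$.

Let $\sigma_0=0$ and $\sigma_k=\inf\{s>\sigma_{k-1}:X_s>X_{\sigma_{k-1}}+1\}$. At these times $Y$ regenerates from $0$. Hence the variables $A_k=\int_{\sigma_{k-1}}^{\sigma_k}b(L+Y_s)ds$ are i.i.d. By duality and (2.2),
$$EA_1\le\int_0^\infty E[b(L+I_s);R_s\le1]\,ds=C\int_{[0,\infty)} b(L+y)\,V(dy)\le\tfrac14$$
for $L$ large.

On $[\sigma_{k-1},\sigma_k]$ we have $\Delta\le\Delta_{\sigma_{k-1}}^++A_k$. Since $\bar X$ gains at least $1$ over this interval, also $\Delta_{\sigma_k}\le(\Delta_{\sigma_{k-1}}-1)^++A_k$. By induction,
$$\Delta_{\sigma_k}\le1+\max_{1\le j\le k}\sum_{i=j}^k(A_i-1).$$

Take $\lambda\le 1$ so small that $\varphi=Ee^{-\lambda\sigma_1}\ge1/2$. Under the law with density $e^{-\lambda\sigma_k}/\varphi^k$, the variables $A_1,\dots,A_k$ are i.i.d. with mean at most $1/2$. The maximal inequality for averages gives $E[e^{-\lambda\sigma_k};\Delta_{\sigma_k}\le1]\ge\varphi^k/2$. Therefore
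$$\int_0^\infty e^{-\lambda t}u(t,L+4)\,dt\ge\sum_{k\ge0}\frac{\varphi^k}2\,E\Big[\int_0^{\sigma_1}e^{-s}\mathbf 1_{\{Y_s\le1\}}ds;\ A_1\le1\Big]=\frac c{1-\varphi},$$
with $c>0$. On the other hand, $q_t=P(Y_t\le1)$, so regeneration and Lemma 6(1) give $\int_0^\infty e^{-\lambda t}q_t\,dt\le C/(1-\varphi)$. Letting $\lambda\downarrow0$ shows that $h(L+4)>0$.

**Necessity.** Let $X$ have mean zero and finite variance, and suppose $h(x)>0$. Put $W=\beta^x+X$. For each $w$ there is $s_0$ with $u(s_0,w)\le1/2$. By the strong Markov property, $W$ spends finite expected time below $w$ before $\zeta_x$.

Set $V=0$ on $(-\infty,0)$. Let $F(w)=\int V(w+y)\eta(y)dy$, where $\eta\ge0$ is smooth, has compact support in $(0,\infty)$, and equals $1$ on a long interval. Then:

* $F$ and $F'$ are nonnegative, and $F'$ and $F''$ are bounded by subadditivity;
* $F'\ge c>0$ on some half-line $[w_0,\infty)$, by Blackwell's renewal theorem;
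* if $\mathcal L$ is the generator of $X$, then $\mathcal LF$ is bounded, and it vanishes on $(0,\infty)$ by the martingale property of $V$.

Itô's formula and localisation give
$$E\int_0^{\zeta_x}b(W_s)F'(W_s)\,ds\le F(x)+\|\mathcal LF\|_\infty\,E\int_0^{\zeta_x}\mathbf 1_{\{W_s\le0\}}ds<\infty .$$
Since $W\le x+X$, it follows that $E\int_0^{\zeta_x}b(w_0\vee(x+X_s))\,ds<\infty$.

By Lemma 9(3) there is $K$ with $P(\zeta_x>s,I_s\le K)\ge cs^{-1/2}$ for large $s$. Also $P(I_s\le K,X_s>N\sqrt s)\le V(K)/V(N\sqrt s)$. For $N$ large, it follows that $P(\zeta_x>s,X_s\le N\sqrt s)\ge\frac c2s^{-1/2}$ for large $s$. Hence $\int^\infty b(x+N\sqrt s)s^{-1/2}ds<\infty$. By (5.2), this is $(L_1)$.

### Part (c)

Under $\tilde P$, the process $X$ has mean zero and finite variance. Let $\tau=\inf\{s:X_s<-K\}$. Optional stopping gives, for $s\ge1$,
$$\tilde E_K^\uparrow[K+X_s]\le C\tilde E(1+K+X_{s\wedge\tau})^2\le C(1+\tilde E[s\wedge\tau])\le C\sqrt s .$$

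We argue as in Jeulin's lemma. If an event $F$ has $\tilde P_K^\uparrow(F)=\epsilon>0$, there is $N$ with $\tilde P_K^\uparrow(F,X_s\le N\sqrt s)\ge\epsilon/2$ for all $s\ge1$. Since $(L_2)$ fails,
$$\tilde E_K^\uparrow\Big[\int_1^\infty b(x+X_s)ds;F\Big]\ge\frac\epsilon2\int_1^\infty b(x+N\sqrt s)\,ds=\infty.$$
Taking $F=\{\int_1^\infty b(x+X_s)ds\le n\}$ shows that

$$\int_1^\infty b(x+X_s)\,ds=\infty\qquad\tilde P_K^\uparrow\text{-a.s.} \tag{8.1}$$

Take $K$ with $P(X_S=-K)=0$ for all integers $S$. On $\mathcal F_S$, the law $Q_t$ has density $\mathbf 1_{\{I_S\le K\}}q_{t-S}(K+X_S)/q_t(K)$. By Theorem 3 and Scheffé's lemma, it converges in total variation to $\tilde P_K^\uparrow$.

If $M_t<x$ and $\beta^*_{t-1}\ge-L$, then $\int_0^{t-1}b(x+X_s)ds\le x+L$. By (8.1), the $Q_t$-probability of this event tends to $0$. The estimate (6.6) used no moment condition, so $Q_t(M_t<x)\to0$. Lemma 9(3) then gives $u(t,x)=o(q_t)$. With (5.7), this proves (c) in case (E), and in case (A) when $\gamma<1$.

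In case (A) with $\gamma=1$, the process $\hat X$ has mean zero and finite variance under $\hat P$. So (8.1) and the total variation convergence apply to it. They show that $B_S\to\infty$ $\hat P^\uparrow_K$-a.s., and hence, as $B$ is increasing, that $\hat Q_t(B_t<x)\to0$ for every $x$. Lemma 9(3), (7.2) and (7.3), none of which uses $(L_2)$, give $\pi_z(t)=o(\rho(t))$. ∎
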